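# Exact Variational Grover Search with Local Diffusion, and Its Optimal Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuning the angles of Grover's circuit raises its success probability to one. Is this still possible when the $n$-qubit diffusion operator is replaced by single-qubit rotations, and at what cost? We prove that it is, and that the least number of oracle calls for $N=2^n$ items is

$$\frac{\pi}{4}\sqrt N\Big(1+\frac{\pi^2}{8n}+O(n^{-2})\Big).$$

The lower bound allows arbitrary single-qubit gates between calls. The upper bound needs only a transverse field and a tunable oracle phase. It also holds for the ordinary Boolean oracle with two answer qubits. We obtain the corresponding formula for every fixed success probability and for diffusion on blocks of any size, as the number of blocks grows. The angles do not depend on the marked item and are computed classically.

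---

Grover's algorithm [1] finds one marked item among $N$ with about $\frac\pi4\sqrt N$ oracle calls, and no algorithm does better [2]. Each call is followed by a diffusion operator that entangles the whole register.

Variational circuits such as QAOA [3] alternate two evolutions with adjustable angles. Morales, Tlyachev and Biamonte [4] treated Grover's circuit in this way. They found numerically that the best angles improve the success probability by 5.77% for three qubits and 3.95% for four, and they observed that these angles can be computed classically. Their circuit keeps the $n$-qubit diffusion operator.

Here we remove that operator, keep unit success probability, and determine the resulting loss in speed. The argument has three parts.

1. A bound on *pairs* of consecutive queries limits the speed of any circuit whose other gates are local.
2. A periodic sequence with two fixed angles attains this speed, but ends in a state that differs from the target.
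3. A short second sequence carries that state exactly to the target.

## I. Problem Statement

Divide $n=mb$ qubits into $m$ blocks of $b$ qubits, and put

$$d=2^b,\quad N=d^m,\quad q=1-\frac1d,\quad M=m(d-1),\quad \varepsilon=\frac1{m^2d}.$$

Let $\omega$ be the marked string, $P_\omega=|\omega\rangle\langle\omega|$, and $|s\rangle=|+\rangle^{\otimes n}$. Let $P_+^{(j)}$ project block $j$ onto its uniform superposition. Define

$$\mathcal V(\alpha)=e^{i\alpha P_\omega},\qquad \mathcal K(\beta)=e^{i\beta H},\qquad H=\sum_{j=1}^m\big(1-P_+^{(j)}\big).$$

The ansatz is

$$|\varphi(\boldsymbol\alpha,\boldsymbol\beta)\rangle=\mathcal K(\beta_p)\mathcal V(\alpha_p)\cdots\mathcal K(\beta_1)\mathcal V(\alpha_1)|s\rangle. \tag{1}$$

For $m=1$ this is the ansatz of [4], up to a global phase and the sign of $\beta$. For $b=1$ it is QAOA with the transverse-field mixer. Block mixers of this kind are also used in constrained optimization [5].

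We consider three problems for a prescribed success probability $P$.

**Problem I.1 (Variational Oracle, Local Diffusion).** Find the least $p=p_1(P)$ for which some angles in (1) give $|\langle\omega|\varphi\rangle|^2\ge P$ for every $\omega$.

The second problem does not assume that the oracle phase can be tuned.

**Problem I.2 (Boolean Oracle, Local Diffusion).** Start from $|s\rangle$ and two answer qubits in $|0\rangle$. A query flips a chosen answer qubit if the register holds $\omega$. The other gates are $\mathcal K(\beta)$ and single-qubit gates on the answer qubits. Find the least number $p_2(P)$ of queries after which the register reads $\omega$ with probability at least $P$, for every $\omega$.

The third problem keeps only the locality restriction.

**Problem I.3 (Arbitrary Local Circuit).** Add a workspace of any dimension, and start from a product state of the $m$ blocks and the workspace. Query $t$ is $Q_t=1+P_\omega\otimes(G_t-1)$, where $G_t$ is any workspace unitary. Between queries, apply any tensor product of unitaries on the blocks and the workspace. Finish with any measurement. None of these choices may depend on $\omega$. Find the least number $p_3(P)$ of queries giving success probability at least $P$ on average over $\omega$.

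The first two models are special cases of the third, so $p_3\le\min(p_1,p_2)$.

For $m=1$ the optimum is known. Equal angles satisfying $\sin(\alpha/2)=\sqrt N\sin\frac{\pi}{4p+2}$ give certainty in the convention of [4], as shown by Long [6] (see also [7,8,9]). Zalka's bound [2] shows that the least admissible $p$ is optimal. For three qubits the formula gives $\alpha\approx2.127$, which accounts for the value 2.12 found in [4].

Less is known for $b=1$. Kato's iteration [10], as analysed by Tulsi [11], reaches probability $1-O(1/n)$ with $\frac\pi4\sqrt N(1+O(1/n))$ calls to a tunable oracle. Jiang, Rieffel and Wang [12] use the standard oracle and reach probability about $1/2$. Campos, Rabinovich and Uvarov [13] reach $1-O(1/n)$ with $\sqrt N\,2^{O(\sqrt n)}$ calls, and raise the question of closing the gap to Grover's algorithm. None of these schemes is exact. The lower bounds of [2,14] do not separate local from global diffusion.

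## II. Results

The three problems have the same answer through the first correction to Grover's count. Below, $m$ is sufficiently large unless stated otherwise. The threshold for $m$ and all implied constants depend at most on $P$, and in particular not on $b$.

**Theorem II.1.** *Fix $0<P\le1$. For $i=1,2,3$,*

$$p_i(P)=\frac{\sqrt N}{2}\arcsin\sqrt P\,\left[1+\frac{\pi^2}{8m(d-1)}+O\!\left(\frac1{m^2d}\right)\right]. \tag{2}$$

*For fixed $b$, angles attaining (2) can be computed with $\mathrm{poly}(n)$ arithmetic operations and evaluations of elementary functions.*

The formula in the abstract is the case $b=1$, $P=1$. We first prove five propositions. Two give the lower bound and three give the construction.

For $r\ge2$, let $D_r\subset\mathbb C$ be the closed disc with centre $1/r$ and radius $1-1/r$. Define

$$\kappa=\max\{-\mathrm{Re}(z_1\cdots z_m\,u_1u_2):\ z_j\in D_d,\ u_1,u_2\in D_2\},\qquad \rho=\sqrt{\frac{1+\kappa}2}.$$

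**Proposition II.2.** *For all $m,b$ with $N\ge4$, a circuit of Problem I.3 with $p$ queries and success probability $P$ satisfies*

$$\arcsin\sqrt P\le\arcsin\frac1{\sqrt N}+(p+1)\arcsin\frac{2\rho}{\sqrt N}. \tag{3}$$

*Proof.* We use the hybrid argument [15] in its angular form [16], but take two queries at a time. If $p$ is odd, append a trivial query with $G=1$.

Let $\psi^\omega$ be the current state, and let $\phi$ be the state obtained by omitting all queries. Set

$$\Psi=N^{-1/2}\sum_\omega|\omega\rangle\otimes\psi^\omega,\qquad \Phi=N^{-1/2}\sum_\omega|\omega\rangle\otimes\phi,\qquad \Theta=\arccos\mathrm{Re}\langle\Phi|\Psi\rangle.$$

The angle $\Theta$ is a unitarily invariant distance on the unit sphere, and it starts at zero.

Consider a stretch $Q_2LQ_1$, where $L=L'\otimes L_0$, $L'=L_1\otimes\cdots\otimes L_m$, and $L_0$ acts on the workspace. Just before it, $\phi=\xi\otimes\chi$ with $\xi=\xi_1\otimes\cdots\otimes\xi_m$. By the triangle inequality, the stretch increases $\Theta$ by at most $2\arcsin(\Delta/2)$, where

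$$\Delta^2=\frac1N\sum_\omega\|Q_2LQ_1\phi-L\phi\|^2=\frac1N\sum_\omega\|LQ_1\phi-Q_2^\dagger L\phi\|^2.$$

Put $x=\frac12(1-G_1)\chi$ and $y=\frac12(1-L_0^\dagger G_2^\dagger L_0)\chi$. Both have norm at most one, and

$$LQ_1\phi-Q_2^\dagger L\phi=-2\big[L'P_\omega\xi\otimes L_0x-P_\omega L'\xi\otimes L_0y\big].$$

Summing over $\omega$ gives

$$\Delta^2=\frac4N\Big(\|x\|^2+\|y\|^2-2\,\mathrm{Re}\big(z\langle y|x\rangle\big)\Big),\qquad z=\sum_\omega\langle\xi|L'^\dagger P_\omega L'P_\omega|\xi\rangle.$$

The sum factorizes over the blocks as $z=z_1\cdots z_m$. On one block, let $P_a=|a\rangle\langle a|$ and $C=\sum_{a=0}^{d-1}e^{2\pi ia/d}P_a$. Then

$$z_j=\sum_a\langle\xi_j|L_j^\dagger P_aL_jP_a|\xi_j\rangle=\frac1d\sum_{g=0}^{d-1}\langle\xi_j|L_j^\dagger C^gL_jC^{-g}|\xi_j\rangle.$$

In the last sum the term $g=0$ equals one and the others have modulus at most one. Hence $z_j\in D_d$.

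Next, $u=\langle y|\chi\rangle$ lies in $D_2$, and $\|y\|^2=\mathrm{Re}\,u$. From the definition of $x$,

$$-\mathrm{Re}\big(z\langle y|x\rangle\big)\le\tfrac12\big(|z|\sqrt{\mathrm{Re}\,u}-\mathrm{Re}(zu)\big).$$

For fixed $\mathrm{Re}\,u$ the right side is affine in $\mathrm{Im}\,u$. It therefore does not decrease when $u$ is moved vertically to a suitable boundary point $u_1$ of $D_2$. There $\mathrm{Re}\,u_1=|u_1|^2$, so the right side becomes

$$\tfrac12\big(|zu_1|-\mathrm{Re}(zu_1)\big)=-\mathrm{Re}(zu_1u_2),\qquad u_2=\tfrac12\big(1-e^{-i\arg(zu_1)}\big)\in D_2.$$

This is at most $\kappa$. Thus $\Delta\le4\rho/\sqrt N$, and at the end $\Theta\le(p+1)\arcsin(2\rho/\sqrt N)$.

Finally, let $\{E_\omega\}$ be the measurement and put $E=\sum_\omega|\omega\rangle\langle\omega|\otimes E_\omega$. Then $\langle\Psi|E|\Psi\rangle=P$ and $\langle\Phi|E|\Phi\rangle=1/N$. Applying Cauchy–Schwarz to $E$ and to $1-E$ gives

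$$\cos\Theta\le\sqrt{P/N}+\sqrt{(1-P)(1-1/N)}=\cos\big(\arcsin\sqrt P-\arcsin N^{-1/2}\big),$$

which proves (3). ∎

**Proposition II.3.** $\rho\le1-\dfrac{\pi^2}{8M}+O(\varepsilon)$.

*Proof.* Put $\delta=1-\kappa$. Since $\rho\le1-\delta/4$, it suffices to show $\delta\ge\pi^2/(2M)-O(\varepsilon)$. We may assume $\delta\le\pi^2/(2M)$. Expanding squares shows that

$$D_r=\{z:\ |1-z|^2\le(r-1)(1-|z|^2)\}.$$

Let $w_0=1,w_1,\dots,w_{m+2}$ be the partial products of a maximizer in the definition of $\kappa$. Put $w_{m+3}=-1$ and $h_j=|w_j-w_{j-1}|$. Set $R_j=d-1$ for $j\le m$ and $R_j=1$ otherwise. Then

$$h_j^2\le R_j\big(|w_{j-1}|^2-|w_j|^2\big)\quad(j\le m+2),\qquad h_{m+3}^2=2\delta-\big(1-|w_{m+2}|^2\big).$$

Telescoping gives $\sum_jh_j^2/R_j\le2\delta$. Hence each $h_j^2\le\pi^2/m$, and Cauchy–Schwarz gives $\sum_jh_j\le\sqrt{2\delta(M+3)}$.

Every $|w_j|$ is at least $\kappa=1-O(1/m)$. Step $j$ therefore subtends at the origin an angle of at most $2\arcsin(h_j/2\kappa)=(1+O(1/m))h_j$. The path runs from $1$ to $-1$, so these angles add up to at least $\pi$. It follows that

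$$\delta\ge\frac{\pi^2\,(1-O(1/m))}{2(M+3)}=\frac{\pi^2}{2M}-O(\varepsilon).\qquad∎$$

We turn to the construction. For a unit vector $u$, write $V_u(\alpha)=e^{i\alpha|u\rangle\langle u|}$. The resonance condition and eigenvalue equation in the next proposition come from [10,11]. We derive them with the error terms and coefficient bounds that exact search requires.

**Proposition II.4.** *Let $K$ be unitary. Let a unit vector $\Omega=\sum_{j\ge0}\Omega_j$ be a finite sum of orthogonal vectors with $K\Omega_j=e^{i\theta_j}\Omega_j$ and $\theta_0=0$. Put $\mu_j=\|\Omega_j\|^2$, $\nu=\|\Omega_0\|>0$ and $\psi_0=\Omega_0/\nu$. For $j\ge1$, suppose $c_j=\cot(\theta_j/2)$ satisfies $|c_j|\le\Gamma$, where $\Gamma\ge1$. Define $\alpha$, $B>0$ and $U$ by*

$$\cot\frac\alpha2=-\sum_{j\ge1}\mu_jc_j,\qquad B^2=\sum_{j\ge1}\mu_j(1+c_j^2),\qquad U=KV_\Omega(\alpha). \tag{4}$$

*If $\nu\Gamma$ is below a small absolute constant, then for all integers $0\le t\le B/\nu$,*

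$$U^t\psi_0=a_t\psi_0+\sum_{j\ge1}f_j\Omega_j,\qquad a_t=\cos\frac{2\nu t}B+O(\nu\Gamma),\qquad f_j=O\big(B(1+|c_j|)\big).$$

*Proof.* Note that $B^2\ge1-\nu^2\ge1/2$. If $e^{i\lambda}$ differs from every $e^{i\theta_j}$, the vector

$$v=\sum_{j\ge0}\frac{\Omega_j}{e^{i(\lambda-\theta_j)}-1}$$

satisfies $(e^{i\lambda}-K)v=K\Omega$. Hence $Uv=e^{i\lambda}v$ whenever $(e^{i\alpha}-1)\langle\Omega|v\rangle=1$. Since $1/(e^{ix}-1)=-\frac12-\frac i2\cot\frac x2$, this condition reads

$$\sum_{j\ge0}\mu_j\cot\frac{\lambda-\theta_j}2=\cot\frac\alpha2.$$

Put $\tau=\tan(\lambda/2)$. For $j\ge1$ we have $\cot\frac{\lambda-\theta_j}2=-c_j-\tau\frac{1+c_j^2}{1-c_j\tau}$. By (4), the condition becomes

$$\tau^2\sum_{j\ge1}\mu_j\frac{1+c_j^2}{1-c_j\tau}=\nu^2.$$

For $|\tau|\le2\nu/B$ the sum equals $B^2(1+O(\nu\Gamma))$. By continuity there is a root on each side of zero. The two roots give eigenphases $\lambda_\pm=\pm(2\nu/B)(1+O(\nu\Gamma))$.

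At either root, the squared norms of the parts of $v$ parallel and orthogonal to $\psi_0$ are in the ratio

$$\frac{\nu^2}{\tau^2}\ :\ \sum_{j\ge1}\mu_j\frac{1+c_j^2}{(1-c_j\tau)^2}.$$

Both entries are $B^2(1+O(\nu\Gamma))$. Thus $\psi_0$ has weight $\frac12+O(\nu\Gamma)$ on each of two orthogonal eigenvectors, and weight $O(\nu\Gamma)$ elsewhere. So $a_t=\frac12(e^{it\lambda_+}+e^{it\lambda_-})+O(\nu\Gamma)$, which gives the stated formula.

For the other coefficients, put $g_r=(e^{i\alpha}-1)\langle\Omega|U^r\psi_0\rangle$. Induction on $t$ shows that we may take $f_j=\sum_{r<t}e^{i\theta_j(t-r)}g_r$. We have $|g_r|\le2$ and

$$|g_{r+1}-g_r|\le2\|(U-1)\psi_0\|\le4\nu.$$

Sums of consecutive powers of $e^{i\theta_j}$ have modulus at most $(1+c_j^2)^{1/2}$. Summation by parts gives $|f_j|\le(1+c_j^2)^{1/2}(2+4\nu t)$. ∎

The next proposition is what makes the search exact. Write $\angle(u,v)=\arccos|\langle u|v\rangle|$ for unit vectors.

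**Proposition II.5.** *Let $u_0,u_1,\dots,u_\ell=u_0$ be unit vectors with $0<\vartheta\le\angle(u_{j-1},u_j)\le\pi/4$ for every $j$. Let $y=\sum_{j<\ell}x_ju_j$ be a unit vector with $\sum_j|x_j|\le A$. Then a product of $O(A\ell/\vartheta)$ gates $V_{u_j}(\cdot)$ maps $y$ exactly to $u_0$.*

*Proof.* We begin with a classical fact about rotations around two axes (cf. [17]). Suppose $\angle(u,v)=\theta\in(0,\pi/4]$. Then any unit vector $x\in\mathrm{span}(u,v)$ can be mapped to $u$ by at most $\angle(x,u)/\theta+3$ gates $V_u,V_v$.

To see this, use the Bloch sphere of that plane. The gates are arbitrary rotations about $u$ and $v$, which are $2\theta$ apart. Let $x$ be at distance $D=2\angle(x,u)$ from $u$.

- If $D>4\theta$, rotate $x$ about $u$ onto the half great circle from $u$ through $v$. A half turn about $v$ then reduces $D$ by $4\theta$.
- If $D\le4\theta$, rotate $x$ about $u$ onto the circle through $u$ centred at $v$. This is possible because that circle realizes every distance in $[0,4\theta]$ from $u$. A rotation about $v$ then takes $x$ to $u$.

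One more gate $V_u$ fixes the phase, which proves the fact.

These gates act trivially outside the plane, and their inverses are gates of the same kind. So if $\|x\|=\|x'\|$ and $x-x'\in\mathrm{span}(u,v)$, then $O(1/\theta)$ gates map $x$ to $x'$.

Now put $g=y-\langle u_0|y\rangle u_0$. If $g=0$, one gate suffices. Otherwise let $h=g/(4A)$. Since $A\ge1$, we can write $h=\sum_{j<\ell}h_ju_j$ with $\sum_j|h_j|\le1/2$. By continuity, for each $j=0,\dots,\ell$ there is an $r_j>0$ for which

$$v_j=r_ju_j+\sum_{i<j}h_iu_i$$

is a unit vector. We have $v_0=u_0$ and $v_j-v_{j-1}\in\mathrm{span}(u_{j-1},u_j)$. Hence a circuit $W$ of $O(\ell/\vartheta)$ gates maps $u_0$ to $v=v_\ell=r_\ell u_0+h$. This makes $V_v(\alpha)=WV_{u_0}(\alpha)W^\dagger$ available at cost $O(\ell/\vartheta)$.

Finally, $y\in\mathrm{span}(u_0,v)$, and

$$\sin\angle(u_0,v)=\frac{\|g\|}{4A}\le\frac14,\qquad \angle(y,u_0)=\arcsin\|g\|\le\frac\pi2\|g\|.$$

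By the first paragraph, at most $2\pi A+3$ gates $V_{u_0},V_v$ map $y$ to $u_0$. ∎

It remains to choose the diffusion angle. Let $\omega_k$ be the projection of $|\omega\rangle$ onto the eigenspace $H=k$. Then $\omega_0=|s\rangle/\sqrt N$, and

$$\mu_k=\|\omega_k\|^2=\binom mkq^k(1-q)^{m-k}.$$

**Proposition II.6.** *Let*

$$\beta=\frac{\pi}{mq+1/(md)},\qquad c_k=\cot\frac{\beta k}2\quad(1\le k\le m).$$

*Then $\sum_k|c_k|=O(m^2)$, and*

$$\Lambda:=\sum_{k\ge1}\mu_kc_k=O(\varepsilon),\qquad B_0^2:=\sum_{k\ge1}\mu_k(1+c_k^2)=1+\frac{\pi^2}{4M}+O(\varepsilon).$$

*Proof.* We have $\beta\ge\pi/m$. Also $\beta m=2\pi-2\pi/(m^2+1)$ if $d=2$, and $\beta m\le4\pi/3$ if $d\ge4$. Hence $c_k=O(m)$ for $k<m$ and $c_m=O(m^2)$, which proves the first claim.

Regard $k$ as a binomial variable with law $\mu_k$ and variance $\sigma^2=mq(1-q)\le m/d$. Its third central moment is at most $\sigma^2$ in modulus. For fixed $r$, expanding in independent summands bounds its central moment of order $2r$ by $O(\sigma^2+\sigma^{2r})=O(m^r/d)$. Put

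$$Y=\frac{\beta k-\pi}2=\frac\beta2\Big(k-mq-\frac1{md}\Big).$$

Since $\beta=\frac{\pi}{mq}(1+O(\varepsilon))$, we obtain

$$\mathbb EY,\ \mathbb EY^3,\ \mathbb EY^4=O(\varepsilon),\qquad \mathbb EY^2=\frac{\pi^2}{4M}+O(\varepsilon),\qquad \mathbb EY^{12}=O(\varepsilon/m^4). \tag{5}$$

Set $c_0=0$. If $|Y|\le\pi/8$, then $k\ne0$ and $c_k=-\tan Y$. Otherwise $c_k^2=O(m^4)$ and $|Y|\le\pi/2$. So for every $k$,

$$\big|c_k+Y+Y^3/3\big|+\big|c_k^2-Y^2\big|=O\big(Y^4+m^4Y^{12}\big).$$

Taking expectations and using $\mu_0=1/N=O(\varepsilon)$ completes the proof. ∎

We can now assemble the main result.

*Proof of Theorem II.1.* Propositions II.2 and II.3, together with $N^{-1/2}=O(\varepsilon)$, give the lower bound in (2) for $p_3$. It remains to prove the upper bounds for $p_1$ and $p_2$.

*Problem I.1.* Apply Proposition II.4 with $K=\mathcal K(\beta)$, $\Omega=|\omega\rangle$ and $\Omega_k=\omega_k$. Then $\psi_0=|s\rangle$, $\nu=N^{-1/2}$, $\Gamma=O(m^2)$, $B=B_0$ and $\cot(\alpha/2)=-\Lambda$. Choose a time $T$ and a unit vector $y$ as follows.

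- If $P=1$, let $T$ be the integer nearest $\pi B/(4\nu)$, and let $y=U^T\psi_0$. The coefficient of $\Omega_0$ in $y$ is $a_T/\nu=O(m^2)$.
- If $P<1$, let $T=\lceil(1+\varepsilon)\frac B{2\nu}\arcsin\sqrt P\,\rceil$. Since $\nu\Gamma=o(\varepsilon)$, we have $|a_T|^2\le1-P$. Let $y$ be the normalization of $U^T\psi_0-a_T\psi_0$.

In both cases $|\langle y|U^T\psi_0\rangle|^2\ge P$. By Propositions II.4 and II.6, $y$ is a combination of the $\Omega_k$ whose coefficients have absolute sum $O(m^2)$. By Proposition II.6, $T$ has the value on the right of (2).

For the second stage, take

$$u_j=\mathcal K\Big(\frac{2\pi j}{m+1}\Big)|\omega\rangle,\qquad j=0,\dots,m+1.$$

The spectrum of $H$ consists of integers, so $u_{m+1}=u_0=|\omega\rangle$. Each gate $V_{u_j}$ is one query conjugated by a gate $\mathcal K$. Consecutive overlaps satisfy

$$|\langle u_{j-1}|u_j\rangle|^2=\Big(1-4q(1-q)\sin^2\frac\pi{m+1}\Big)^m,$$

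so consecutive angles lie between two positive constant multiples of $(md)^{-1/2}$. Fourier inversion gives

$$\omega_k=\frac1{m+1}\sum_{j=0}^me^{-2\pi ijk/(m+1)}u_j. \tag{6}$$

Proposition II.5 therefore applies with $A=O(m^2)$. It gives a circuit $F$ with $Fy=|\omega\rangle$ that uses

$$O\big(m^{7/2}\sqrt d\big)=O\big(\varepsilon\sqrt N\big)$$

queries. The success probability is $|\langle\omega|FU^T\psi_0\rangle|^2=|\langle y|U^T\psi_0\rangle|^2\ge P$. After merging adjacent gates $\mathcal K$, the circuit has the form (1).

*Problem I.2.* Let $\Omega=|\omega\rangle\otimes|-\rangle$, where the second factor is the first answer qubit. One Boolean query is exactly $V_\Omega(\pi)$. We use the answer qubit to make (4) hold with $\alpha=\pi$. Define

$$\chi=\sqrt{1-\eta}\,|-\rangle+\sqrt\eta\,|+\rangle,\qquad K=\mathcal K(\beta)\otimes e^{i\gamma(1-|\chi\rangle\langle\chi|)},\qquad \psi_0=|s\rangle\otimes\chi.$$

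Then $\Omega$ has components of weight $(1-\eta)\mu_k$ at phase $\beta k$, and of weight $\eta\mu_k$ at phase $\beta k+\gamma$.

Let $\gamma$ be the odd multiple of $\beta/2$ nearest to $-\pi/2$ if $\Lambda\le0$, and nearest to $-3\pi/2$ if $\Lambda>0$. Each $\beta k+\gamma$ is an odd multiple of $\beta/2$ with modulus at most $3\pi/2+\beta/2$. Hence

$$c_k':=\cot\frac{\beta k+\gamma}2=O(m)\qquad(0\le k\le m).$$

Moreover $c_k'=\cot(Y\pm\pi/4+O(1/m))$, with the upper sign when $\Lambda\le0$. By (5), $|Y|\le\pi/8$ except with probability $O(m^{-6})$. It follows that $\Lambda'=\sum_k\mu_kc_k'$ is bounded away from zero, that $\Lambda\Lambda'\le0$, and that $\sum_k\mu_kc_k'^2=O(1)$. Choose

$$\eta=\frac{|\Lambda|}{|\Lambda|+|\Lambda'|}=O(\varepsilon).$$

Then $(1-\eta)\Lambda+\eta\Lambda'=0$, which is (4) with $\alpha=\pi$. Also $\nu^2=(1-\eta)/N$ and $B^2=B_0^2+O(\varepsilon)$. Define $T$ and $y$ as before. The first stage uses one Boolean query per step, and $T$ again has the value in (2).

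For the second stage, use the loop

$$u_0|-\rangle,\ \dots,\ u_{m+1}|-\rangle,\ u_0|0\rangle,\ \dots,\ u_{m+1}|0\rangle,\ u_0|-\rangle.$$

The two new angles equal $\pi/4$. Each component of $\Omega$ is some $\omega_k$ tensored with a qubit vector of norm at most one. Expanding that vector in $|-\rangle,|0\rangle$ and using (6) again gives $A=O(m^2)$.

Every gate needed for this loop is conjugate to some $V_\Omega(\alpha)$ by allowed gates, and $V_\Omega(\alpha)$ costs four queries. Indeed, a query conjugated by single-qubit gates applies any reflection $\mathbf a\cdot\boldsymbol\sigma$ to an answer qubit, conditioned on $\omega$. Two such reflections give any element of $SU(2)$. Since

$$e^{i\alpha|-\rangle\langle-|}=e^{i\alpha/2}e^{-i\alpha X/2},$$

it suffices to apply $e^{-i\alpha X/2}$ conditionally to the first answer qubit and $e^{i\alpha Z/2}$ conditionally to the second, which stays in $|0\rangle$. The second stage thus again costs $O(\varepsilon\sqrt N)$ queries.

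*Computing the angles.* The norms of the $\omega_k$ do not depend on $\omega$. In this basis, the states and gates above are vectors and matrices of size $O(m)$ that do not depend on $\omega$ either. Repeated squaring gives $U^T\psi_0$ with $O(n)$ matrix products. Each $r_j$ in Proposition II.5 solves a quadratic equation, and each rotation angle follows from spherical trigonometry. For fixed $b$ there are polynomially many such angles. ∎

The answer qubit in Problem I.2 cannot simply be dropped. In [4], fixing the oracle angle at $\pi$ cost nothing numerically as long as the diffusion angles were free. With a transverse field, it caps the success probability at every depth.

**Proposition II.7.** *Let $b=1$ and $\alpha_1=\dots=\alpha_p=\pi$. Then $|\langle\omega|\varphi\rangle|^2\le1/2$ for all $n$, $p$ and $\boldsymbol\beta$.*

*Proof.* Let $J$ be complex conjugation followed by $Z^{\otimes n}$. This antiunitary map commutes with $\mathcal V(\pi)$ and with $e^{-i\beta\sum_jX_j/2}$. It therefore commutes with the whole circuit $W$, once a global phase is removed. Since $J|\omega\rangle=\pm|\omega\rangle$ and $J|s\rangle=|-\rangle^{\otimes n}$, the vector $W^\dagger|\omega\rangle$ has overlaps of equal modulus with the orthogonal states $|+\rangle^{\otimes n}$ and $|-\rangle^{\otimes n}$. ∎

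Thus the value $1/2$, which [12] traced to a dark state of one periodic schedule, cannot be improved by any choice of diffusion angles. Table I summarizes the comparison with earlier schemes.

| Scheme | Qubits per diffusion block | Success | Oracle calls |
|---|---|---|---|
| Tuned Grover [4,6] | $n$ | $1$ | $\frac\pi4\sqrt N+O(1)$ |
| Recursive blocks [18] | $\Theta(\log n)$ | $\to1$ | $O(\sqrt N)$ |
| Two-qubit diffusion [19,20] | $2$ | $1$ | $O(N^{0.793})$ |
| Kato, Tulsi [10,11] | $1$ | $1-O(1/n)$ | $\frac\pi4\sqrt N(1+O(1/n))$ |
| Jiang et al. [12] | $1$ | $\approx1/2$ per run | $\approx\frac{\pi}{2\sqrt2}\sqrt N$ with restarts |
| Campos et al. [13] | $1$ | $1-O(1/n)$ | $\sqrt N\,2^{O(\sqrt n)}$ |
| Theorem II.1 | $1$ | $1$ | $\frac\pi4\sqrt N\big(1+\frac{\pi^2}{8n}+O(n^{-2})\big)$, optimal |

*Table I. Search for one marked item with diffusion operators of different sizes.*

## III. Physical implementations

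For $b=1$, the gate $\mathcal K(\beta)$ is the same $X$ rotation on every qubit, so the oracle is the only entangling operation. The circuit of [4] contains two multiply controlled phase gates per iteration, one for the oracle and one for the diffusion. The ansatz (1) contains one. Exact search therefore needs asymptotically half as many of these gates.

The lower bound is explicit at every size. For $b=1$, inequality (3) holds for all $n\ge2$ with

$$\rho^2\le\tfrac12\Big(1+\cos^{n+3}\frac\pi{n+3}\Big).$$

To see this, note that a nonzero point of $D_2$ with argument $\phi_j$ has modulus at most $\cos\phi_j$. If a product $w$ of $n+2$ such points has negative real part, then $-\mathrm{Re}\,w\le\prod_{j=0}^{n+2}\cos\phi_j$, where $\phi_0=-\arg(-w)$. All $|\phi_j|<\pi/2$, and their signed sum is $\pi$ modulo $2\pi$. Concavity of $\log\cos$ gives $\kappa\le\cos^{n+3}\frac{\pi}{n+3}$.

The upper bound is asymptotic. The second stage has $O(n^{7/2})$ queries, a count we have not optimized, so we claim no saving on devices with only a few qubits.

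## IV. Effect of Noise

Exactness refers to ideal gates. Suppose each angle in (1) has error at most $\zeta$. Since $\|P_\omega\|=1$ and $\|H\|=m$, a telescoping sum shows that the final state moves by at most $p(m+1)\zeta$. The exact circuit then fails with probability at most $[p(m+1)\zeta]^2$, so $O(n)$ bits per angle make this exponentially small. Condition (4) is a phase-matching condition, and like the usual one it is sensitive to systematic errors [11].

Random angle errors and random single-qubit unitary errors that are independent of $\omega$ produce mixtures of circuits from Problem I.3. The bound (3) therefore still applies to them. We have not analysed $T_1$ relaxation.

## V. Discussion

The two conclusions of [4] were that tuned angles remove the residual error of Grover's algorithm and that these angles can be found classically. Both remain true, with proof, when the diffusion operator is reduced to single-qubit rotations. The price is a relative increase of $\pi^2/8n$ in the number of queries, and no choice of single-qubit gates avoids it.

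The constant $\pi^2/8n$ is already implicit in the rotation rates computed for particular periodic schedules in [11,12]. To our knowledge, the new results are its optimality among all local circuits, its attainment with zero error and with a Boolean oracle, and the formula for general blocks.

The theorem has limits. It concerns one marked item, and it excludes intermediate measurements that feed forward to the search register. It does not determine the $n^{-2}$ term or the optimum for a fixed number $m\ge2$ of blocks. The angles are constructed directly, and we do not show that a local optimizer finds them.

Several recent works reduce other costs of diffusion. Briański et al. [20] and Burke and McGoldrick [21] achieve exact search with $O(\sqrt N)$ non-oracle gates. That is fewer than the $O(n\sqrt N)$ single-qubit gates used here, but both retain $n$-qubit reflections, and the lower bound of [20] restricts the number of gates rather than their locality. The scheme of [18] acts on only one block between queries, a stronger restriction than ours, and uses blocks of logarithmic size. Zhang et al. [22] use shallow mixers to lower the total circuit depth. Whether exact search at the rate (2) is possible while acting on one block at a time remains open.
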